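# A short proof of the ergodic closing lemma for heavy sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çineli, Seyfaddini and Tanny proved that, on a rational symplectic manifold with bounded spectral pseudo-norm, a $C^\infty$-generic Hamiltonian diffeomorphism preserving a heavy set $L$ has periodic orbits converging to an invariant measure on $L$. We give a short proof of this theorem and of its quantitative versions. The main observation is that, in the usual Hofer estimate for a spectral invariant, the maximum over the manifold can be replaced by the maximum over the fixed points. This follows from monotonicity and one bump function. The argument also removes the rationality assumption.

## 1. Results

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold, **not assumed rational**. Fix a sub-additive spectral invariant $c$ with spectral pseudo-norm $\gamma$, and a closed set $L\subset M$ that is heavy for $c$. These notions are recalled in §2.

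For $\phi\in\mathrm{Ham}=\mathrm{Ham}(M,\omega)$ and $x\in\operatorname{Fix}(\phi^k)$, let $\mu_x=\frac1k\sum_{j=0}^{k-1}\delta_{\phi^j(x)}$. We consider the following property of $\phi$.

> **(P)** There are periodic points $x_i$ of $\phi$ such that $\mu_{x_i}$ converges weakly to an invariant probability measure supported on $L$.

Put $\mathrm{Ham}_L=\{\phi\in\mathrm{Ham}:\phi(L)=L\}$. For $\phi_0\in\mathrm{Ham}_L$, put $\mathrm{Ham}_{L,\phi_0}=\{\phi\in\mathrm{Ham}:\phi|_L=\phi_0|_L\}$. Both spaces carry the $C^\infty$ topology, and *generic* means belonging to a countable intersection of open dense sets. (Such an intersection is dense by Baire's theorem: both spaces are closed in $\mathrm{Diff}(M)$, because $\mathrm{Ham}$ is [On].)

**Theorem 1.** *Suppose $\gamma$ is bounded. Then a generic element of $\mathrm{Ham}_L$ has property (P). So does a generic element of $\mathrm{Ham}_{L,\phi_0}$, for every $\phi_0\in\mathrm{Ham}_L$.*

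**Theorem 2.** *Suppose $\gamma$ is bounded, and let $U\supset L$ be open. There is $G\in C^\infty(M)$, supported in $U$, whose flow $\varphi_G^s$ fixes $L$ pointwise, such that for every $\psi\in\mathrm{Ham}_L$ the map $\varphi_G^s\psi$ has property (P) for almost every $s\in[0,1]$.*

In the next two theorems $L$ need not be invariant. We write $\psi_s=\varphi_G^s\psi$.

**Theorem 3.** *Let $\psi\in\mathrm{Ham}$, and let $G\in C^\infty(M)$ be non-negative with $b=\max G>0$. Put $T_k=\#\{1\le j\le k:\psi^j(L)\subset G^{-1}(b)\}$.*

*(i) For every $k\geq1$ there are $s\in[0,1]$ and $x\in\operatorname{Fix}(\psi_s^k)$ with*
$$\#\{1\le j\le k:\psi_s^j(x)\in\operatorname{supp}G\}\ \ge\ \frac kb\int G\,d\mu_x\ \ge\ T_k-\frac{\gamma(\psi^k)}b .$$

*(ii) Suppose $\gamma$ is bounded and $0<\alpha<1$. Let $S_k$ be the set of $s\in[0,1]$ for which some $x\in\operatorname{Fix}(\psi_s^k)$ satisfies $\frac kb\int G\,d\mu_x>(1-\alpha)T_k$. Its Lebesgue measure satisfies*
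$$\limsup_k|S_k|\ \ge\ \frac{\alpha\rho}{1-(1-\alpha)\rho},\qquad\text{where }\rho=\limsup_k\frac{T_k}k .$$
*The same holds with $\liminf$ in both places.*

All three theorems follow from one inequality.

**Theorem 4.** *For $\psi\in\mathrm{Ham}$, $G\in C^\infty(M)$ and $k\ge1$, put*
$$m_k(s)=\max_{x\in\operatorname{Fix}(\psi_s^k)}\ \sum_{j=0}^{k-1}G(\psi_s^j(x)).$$
*Then $m_k$ is upper semicontinuous, and*
$$\int_0^1m_k(s)\,ds\ \ge\ \sum_{j=1}^k\min_{\psi^j(L)}G\ -\ \gamma(\psi^k).$$

### Previous work

For rational $M$, meaning that $\omega(\pi_2(M))$ is discrete, Theorems 1–3 are due to Çineli, Seyfaddini and Tanny [CST]. Theorem 1 is their main theorem, Theorem 2 is their Theorem 2, and Theorem 3 contains their Theorems 3 and 6. Theirs is the only earlier proof I know of.

The core of that proof is a formula for the derivative of $c$ along a family of Hamiltonians [CST, Lemma 3], in the spirit of Irie [I2] and Prasad [P]. Following [HLS], the family is perturbed to a generic one with finitely many exceptional parameters; this step uses rationality. Between exceptional parameters, $c$ is carried by a smooth branch of capped orbits, along which the action is differentiated. Compactness arguments, for the orbits and for the sets of good parameters, then return to the original family.

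### What is new

We replace that whole argument by Proposition 6, whose proof compares the given Hamiltonian with a bump function. It uses no generic one-parameter families, branches of orbits, derivatives of the action functional, or limits of parameter sets. The computation along concatenated orbits in [CST, Lemma 4] is replaced by the chain rule.

Our proof needs spectrality only for nondegenerate Hamiltonians, which is why rationality can be dropped. This was expected in [CST] but left open: Remark 2 there notes that nondegenerate spectrality does not suffice for their argument. The integral inequality of Theorem 4 does not appear in [CST].

We keep three ideas from [CST], and prove what we use of them: the family $\varphi_G^s\psi$, the lower bound from heaviness and sub-additivity, and the use of nondegenerate orbits in the Baire argument. Lemma 5 is the classical observation that a spectral invariant cannot move while the spectrum stays fixed. It goes back to [V, S] and underlies Irie's closing lemma [I1]; see also [I3, §4].

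## 2. Definitions

A Hamiltonian $H\in C^\infty([0,1]\times M)$ has a flow $\varphi_H^t$, which defines an element $\tilde\varphi_H$ of the universal cover $\widetilde{\mathrm{Ham}}$. The *spectrum* $\operatorname{Spec}(H)$ is the set of actions $\int_0^1H_t(x(t))\,dt-\int_v\omega$, where $x$ is a contractible one-periodic orbit and $v$ is a capping disc.

We call $H$ *nondegenerate* if $1$ is not an eigenvalue of $D\varphi_H^1$ at any fixed point. Nondegenerate Hamiltonians are $C^\infty$-dense. Each has finitely many one-periodic orbits, so its spectrum is countable, since $\pi_2(M)$ is countable.

Put
$$[H]=\Big(\tilde\varphi_H,\ \int_0^1\!\!\int_MH_t\,\omega^n\,dt\Big)\in\mathcal G:=\widetilde{\mathrm{Ham}}\times\mathbb R .$$
Every element of the group $\mathcal G$ has this form. We say that $[H]$ *lies over* $\varphi_H^1$. Reparametrizing time changes neither $[H]$, nor the spectrum, nor the integral in (C1) below. We may therefore use any compact time interval and concatenate Hamiltonians freely. The product $[K][H]$ is the class of "$H$ followed by $K$".

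A *sub-additive spectral invariant* is a function $c:\mathcal G\to\mathbb R$ such that

- **(C1)** $c([H])-c([K])\le\int\max_M(H_t-K_t)\,dt$;
- **(C2)** $c(gg')\le c(g)+c(g')$;
- **(C3)** $c([H])\in\operatorname{Spec}(H)$ whenever $H$ is nondegenerate.

These conditions are implied by those of [CST, Definition 4], where homotopy invariance says precisely that $c(H)$ depends only on $[H]$. The standard examples are the Floer-theoretic invariants of idempotents in quantum homology [S, Oh1]. For these, (C3) holds without rationality [Oh2, U].

The *spectral pseudo-norm* is
$$\gamma(\phi)=\inf\{c(g)+c(g^{-1}):g\in\mathcal G\text{ lies over }\phi\}.$$
A nonempty closed set $L$ is *heavy* [EP] if $\lim_{N\to\infty}c([F]^N)/N\ge\min_LF$ for all $F\in C^\infty(M)$. By (C2), this implies
$$c([F])\ge\min_LF\qquad\text{for all }F\in C^\infty(M).\tag{1}$$

## 3. The Hofer estimate on the fixed points

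**Lemma 5.** *Let $g\in\mathcal G$ lie over $\phi$, and let $B\in C^\infty(M)$ have support disjoint from $\operatorname{Fix}(\phi)$. Then $c([hB]g)=c(g)$ for all sufficiently small $h\ge0$.*

*Proof.* Write $g=[H]$. By compactness there is $\delta>0$ such that $\varphi_B^h\varphi_{H'}^1$ has no fixed point in $\operatorname{supp}B$, for all $h\in[0,\delta]$ and all $H'$ sufficiently $C^\infty$-close to $H$. Take such an $H'$ that is nondegenerate.

Since $\varphi_B^h$ is the identity off $\operatorname{supp}B$, the maps $\varphi_B^h\varphi_{H'}^1$, $h\in[0,\delta]$, have the same fixed points and agree near them. The closed orbits of "$H'$ followed by $hB$" are those of $H'$, extended by resting at a point where $B=0$. So these Hamiltonians are all nondegenerate, with the same countable spectrum. By (C1) and (C3), the function $h\mapsto c([hB][H'])$ on $[0,\delta]$ is continuous and takes countably many values. Hence it is constant. Let $H'\to H$ and use (C1). ∎

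Every Hamiltonian diffeomorphism has a fixed point, by (C3) and approximation. So the maxima below are over nonempty sets.

**Proposition 6.** *Let $g\in\mathcal G$ lie over $\phi$, and let $K\in C^\infty([0,1]\times M)$. Put*
$$m(s)=\max\{K_s(x):x\in\operatorname{Fix}(\varphi_K^s\phi)\}.$$
*Then $m$ is upper semicontinuous, and*
$$c([K]g)-c(g)\le\int_0^1m(s)\,ds .$$

*Proof.* The set $\{(s,x):\varphi_K^s\phi(x)=x\}$ is compact, so $m$ is bounded and upper semicontinuous. Put $g_s=[K|_{[0,s]}]\,g$ and $f(s)=c(g_s)$. By (C1), $f$ is Lipschitz. It therefore suffices to show that $f'(s)\le m(s)$ at each $s\in(0,1)$ where $f'(s)$ exists.

Fix such an $s$ and a number $a>m(s)$. The compact set $\{K_s\ge a\}$ is disjoint from $\operatorname{Fix}(\varphi_K^s\phi)$. Choose a smooth $B\ge0$, with support disjoint from these fixed points, so large on $\{K_s\ge a\}$ that $K_s-B<a$ on all of $M$. Then also $K_t-B<a$ for $t$ near $s$. For small $h>0$, Lemma 5 and (C1) give
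$$f(s+h)-f(s)=c(g_{s+h})-c([hB]g_s)\le\int_s^{s+h}\max_M(K_t-B)\,dt\le ah .$$
Thus $f'(s)\le a$. Let $a\downarrow m(s)$. ∎

## 4. Proof of Theorem 4

We have $\partial_s\psi_s=X_G\circ\psi_s$, where $X_G$ is the Hamiltonian vector field of $G$. By the chain rule, the isotopy $s\mapsto\psi_s^k$ has velocity field $\sum_{j=0}^{k-1}(\psi_s^j)_*X_G$. In other words,
$$\psi_s^k=\varphi_K^s\,\psi^k,\qquad\text{where}\quad K_s=\sum_{j=0}^{k-1}G\circ\psi_s^{-j}.$$
At a fixed point of $\psi_s^k$, the value of $K_s$ is the sum in the definition of $m_k(s)$. Let $g$ be any element over $\psi^k$. By Proposition 6, $m_k$ is upper semicontinuous, and together with (C2) we get
$$c(g^{-1}[K]g)\le c(g^{-1})+c([K]g)\le c(g^{-1})+c(g)+\int_0^1m_k(s)\,ds.\tag{2}$$

Put $G_j=G\circ\psi^j$, whose flow is $\psi^{-j}\varphi_G^s\psi^j$. Telescoping gives
$$\psi^{-k}\varphi_K^s\psi^k=\psi^{-k}\psi_s^k=\varphi_{G_k}^s\cdots\varphi_{G_1}^s .$$
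Lifting this identity of paths to $\widetilde{\mathrm{Ham}}$ yields
$$g^{-1}[K]g=[G_k]\cdots[G_1],$$
since the real components of both sides equal $k\int_MG\,\omega^n$.

Let $a_j=\min_LG_j=\min_{\psi^j(L)}G$, and let $\varepsilon>0$. The continuous function $\min_j(G_j-a_j)$ is non-negative on $L$. So there is a smooth $F\le\min_j(G_j-a_j)$ with $F\ge-\varepsilon$ on $L$. Compare the concatenation of $G_1,\dots,G_k$ with that of $k$ copies of $F$. By (C1) and (1),
$$c(g^{-1}[K]g)\ge c([kF])+\sum_{j=1}^ka_j\ge-k\varepsilon+\sum_{j=1}^ka_j .$$
Insert this in (2), let $\varepsilon\to0$, and take the infimum over $g$. ∎

## 5. Proofs of Theorems 1–3

### Proof of Theorem 2

Choose a smooth $G:M\to[0,1]$, supported in $U$, with $G^{-1}(1)=L$. This is possible because every closed set is the zero set of a smooth non-negative function. Since $dG=0$ on $L$, the flow of $G$ fixes $L$ pointwise.

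A map has property (P) as soon as
$$\sup_{x\text{ periodic}}\int G\,d\mu_x=1.\tag{3}$$
Indeed, a maximizing sequence of measures $\mu_{x_i}$ has a weakly convergent subsequence. The limit is an invariant probability measure $\mu$ with $\int G\,d\mu=1$, so it is supported on $L$.

Let $\psi\in\mathrm{Ham}_L$. We have $k-m_k\ge0$, and Theorem 4 gives
$$\int_0^1\big(k-m_k(s)\big)\,ds\le\sup\gamma<\infty .$$
By Fatou's lemma, $\liminf_k\big(k-m_k(s)\big)<\infty$ for almost every $s$. For such $s$ we have $\sup_km_k(s)/k=1$, which is (3) for $\psi_s$. ∎

### Proof of Theorem 1

Let $\mathcal X$ be $\mathrm{Ham}_L$ or $\mathrm{Ham}_{L,\phi_0}$. In both cases $\mathcal X$ is stable under composition with Hamiltonian diffeomorphisms that fix $L$ pointwise. Take $G$ as above, with $U=M$. For $N\ge1$, let $\mathcal E_N\subset\mathcal X$ consist of the maps having a periodic point $x$ with
$$\int G\,d\mu_x>1-1/N.\tag{4}$$
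Every map in $\bigcap_N\mathcal E_N$ satisfies (3). So it suffices to show that each nonempty open set $\mathcal U\subset\mathcal X$ meets the interior of $\mathcal E_N$.

If every map in $\mathcal U$ has a periodic point in $L$, then $\mathcal U\subset\mathcal E_N$ and we are done. Otherwise choose $\psi\in\mathcal U$ with no periodic point in $L$. By Theorem 2, the map $\phi=\varphi_G^s\psi$ lies in $\mathcal U\cap\mathcal E_N$ for some small $s$. Let $x$ be a periodic point of $\phi$ satisfying (4), with minimal period $p$. Since $\phi|_L=\psi|_L$, we have $x\notin L$.

We make this orbit nondegenerate in the usual way. Take a Darboux ball centred at $x$ that misses $L$ and the rest of the orbit. Let $\theta$ be the time-one map of a small quadratic form, multiplied by a fixed cutoff that is supported in the ball and equals $1$ near $x$. Then $\theta\phi\in\mathcal U$, the orbit of $x$ is unchanged, and its linearized return map is $SA$, where $S=D\theta(x)$ and $A=D\phi^p(x)$. As the form varies, $S$ covers a neighbourhood of $I$ in $\mathrm{Sp}(2n,\mathbb R)$. On this connected group the analytic function $S\mapsto\det(SA-I)$ is nonzero at $-A^{-1}$, so it vanishes on no nonempty open set. We can therefore choose $\theta$ with $\det(SA-I)\ne0$.

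By the implicit function theorem, the orbit and the strict inequality (4) persist for all maps near $\theta\phi$. Hence $\theta\phi$ is an interior point of $\mathcal E_N$. ∎

### Proof of Theorem 3

Put
$$u_k=\frac{m_k}{kb},\qquad\tau_k=\frac{T_k}k,\qquad e_k=\frac{\gamma(\psi^k)}{kb}.$$
Since $0\le G\le b$, we have $0\le u_k\le1$, and Theorem 4 gives $\int_0^1u_k\,ds\ge\tau_k-e_k$.

(i) Being upper semicontinuous, $u_k$ attains its maximum, which is at least $\tau_k-e_k$. This gives the second inequality. The first holds because $G/b$ is at most the indicator function of $\operatorname{supp}G$.

(ii) We have $S_k=\{u_k>(1-\alpha)\tau_k\}$, so
$$\tau_k-e_k\le\int_0^1u_k\,ds\le|S_k|+(1-\alpha)\tau_k\,(1-|S_k|).$$
Rearranging,
$$|S_k|\ge\frac{\alpha\tau_k-e_k}{1-(1-\alpha)\tau_k}.$$
The denominator is at least $\alpha$, and $e_k\to0$. The function $\tau\mapsto\alpha\tau/(1-(1-\alpha)\tau)$ is continuous and increasing on $[0,1]$. Taking $\limsup$ or $\liminf$ finishes the proof. ∎
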